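\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\widetilde{f}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{Kervaire invariants, Moore spaces and selfcoincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koschorke and Randall showed that, for $n$ even and $n\neq 2,4,8$, a map $f:S^{2n-2}\to S^n/\Z_2$ can be deformed away from itself exactly when its Nielsen number and the Kervaire invariant of its lifting vanish. We give a short proof of their full theorem. The lifting problem behind it takes place in a mod $2$ Moore space, where a single Steenrod square decides it. Whitehead products and the theorem on halving the Whitehead square are not needed.
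\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $f_1,f_2:M\to N$ be maps between smooth connected manifolds, with $M$ closed. As $f_1$ and $f_2$ vary in their homotopy classes, the coincidence set
\begin{equation}
C(f_1,f_2)=\{x\in M\mid f_1(x)=f_2(x)\}
\end{equation}
attains a least number $MC(f_1,f_2)$ of points and a least number $MCC(f_1,f_2)$ of pathcomponents. Both are bounded below by Koschorke's Nielsen number $N^{\#}(f_1,f_2)$, whose definition is recalled in Section 2.

\begin{defn}
The pair $(f_1,f_2)$ is \textbf{loose} if $MCC(f_1,f_2)=0$. The pair $(f,f)$ is \textbf{loose by small deformation} if $f$ has arbitrarily close approximations which have no coincidences with $f$. The map $f$ is \textbf{coincidence producing} if no pair $(f,f')$ is loose.
\end{defn}

\begin{question}
If $N^{\#}(f,f)=0$, what can still prevent $(f,f)$ from being loose?
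\end{question}

Throughout, $n\geqslant 2$ is even, $m=2n-2$, and $p:S^n\to N=S^n/\Z_2$ is the quotient map of a smooth free involution $\tau$. We fix $f:S^m\to N$ and a lifting $\ft:S^m\to S^n$, and put $\alpha=[\ft]\in\pi_m(S^n)$. Consider
\begin{equation}
\pi_m(S^n)\xrightarrow{\ \partial\ }\pi_{m-1}(S^{n-1})\xrightarrow{\ E\ }\pi_m(S^n),
\end{equation}
where $\partial$ is the boundary homomorphism of the unit tangent bundle $V_{n+1,2}\to S^n$ and $E$ is the suspension.

\begin{defn}
The \textbf{Wecken condition} $WeC(m,n)$ states that $\operatorname{im}\partial\cap\ker E=0$.
\end{defn}

By Freudenthal's theorem, $E$ is onto and $E^\infty:\pi_m(S^n)\to\pi^s_{n-2}$ is bijective. We write $KI(\alpha)\in\Z_2$ for the Kervaire invariant of $E^\infty\alpha$, taken to be $0$ when $n\equiv 2\ (4)$. Our aim is the following result of Koschorke and Randall (\textit{cf.} [KR], Theorem 1.13).

\begin{thm}\label{main}
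\textup{(a)} $N^{\#}(f,f)$ equals $0$ if $2\alpha=0$, and $1$ otherwise.

\textup{(b)} For $n\neq 2,4,8$, we have $MCC(f,f)=0$ if and only if $N^{\#}(f,f)=0$ and $KI(\alpha)=0$. For $n=2,4,8$, we have $MCC(f,f)=N^{\#}(f,f)$.

\textup{(c)} $WeC(2n-2,n)$ fails for $n=16,32,64$ and holds for all other $n\neq128$. For $n=128$ it fails if and only if $\pi^s_{126}$ contains an element of order $2$ and Kervaire invariant one.

\textup{(d)} For $n\neq 2,4,8$, each of the following conditions holds if and only if $\alpha$ has order $2$ and $KI(\alpha)=1$:
\begin{itemize}
\item[(i)] $\partial\alpha\neq0$ and $E\partial\alpha=0$;
\item[(ii)] $MCC(f,f)\neq N^{\#}(f,f)$;
\item[(iii)] $N^{\#}(f,f)=0$ and $f$ is coincidence producing;
\item[(iv)] $MCC(f,f)>MCC(\ft,\ft)$;
\item[(v)] $MC(f,f)>MC(\ft,\ft)$;
\item[(vi)] $(\ft,\ft)$ is loose and $(f,f)$ is not;
\item[(vii)] $(\ft,\ft)$ is loose, but not by small deformation.
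\end{itemize}
\end{thm}

Gon\c{c}alves and Randall [GR] first connected selfcoincidences with the Kervaire invariant; for related work see [C]. The proof in [KR] imports the general selfcoincidence theory of [Ko3] and reduces to the question whether the Whitehead square $[\iota_{n-1},\iota_{n-1}]$ can be halved. It then quotes the equivalence of this question with the strong Kervaire invariant problem (\textit{cf.} [BJM]). That equivalence is a theorem in its own right. Its standard proof passes from a half of the Whitehead square to a map of a Moore space into $\Omega S^n$, then to a three-cell complex, and finally applies theorems of Adams and Browder (\textit{cf.} [Co] and [Am], Theorem 3.2).

The simplification offered here is to read the three-cell complex directly off the Stiefel manifold. The $(2n-2)$-skeleton of $V_{n+1,2}$ is the Moore space $P=S^{n-1}\cup_2e^n$. Now $\alpha$ lifts stably to $P$ exactly when $2\alpha=0$, and a stable lifting comes from an actual map exactly when $\Sq^n$ vanishes on the bottom class of its mapping cone (Section 3). For $n\neq2,4,8$ one application of the Leibniz rule identifies this square with $KI(\alpha)$ (Section 4). Thus we use neither Whitehead products nor Hopf--Hilton formulas nor the halving theorem, and we never compute $\ker E$. The coincidence theory needed is derived from the definitions in Section 2.

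Apart from textbook homotopy theory and the homotopy invariance of $N^{\#}$, we quote the theorems of Adams and Browder stated in Section 4. The list of dimensions in (c) needs, in addition, the known existence and nonexistence results for Kervaire invariant one. Lin, Wang and Xu [LWX] have shown that $KI\neq0$ on $\pi^s_{126}$; whether an element of order $2$ realizes this is not decided here.

The individual ingredients have precedents. The statements of Section 2 are known (\textit{cf.} [DG], [Ko1], [Ko3]). Lemma \ref{desusp} is a case of the classical relation between Hopf invariants and cup products (\textit{cf.} [BS]). Proposition \ref{hKI} is an elementwise form of the known three-cell description of the strong Kervaire problem, which Miller [Mi] also derives from the Adams differential. We include proofs of all of them.

\section{Minimum numbers, Nielsen numbers and vector fields}

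Call a section of $\ft^*TS^n$ a \emph{vector field along} $\ft$. A nowhere zero one exists if and only if $\ft$ lifts to $V_{n+1,2}$, \textit{i.e.} $\partial\alpha=0$.

\begin{lem}\label{loose}
We have $MC(f,f)=MCC(f,f)\leqslant1$, and likewise for $\ft$. Moreover the following are equivalent:
\begin{itemize}
\item[(1)] $\partial\alpha=0$;
\item[(2)] $(\ft,\ft)$ is loose by small deformation;
\item[(3)] $(f,f)$ is loose;
\item[(4)] $f$ is not coincidence producing.
\end{itemize}
\end{lem}

\begin{proof}
Given a vector field $s$ along $\ft$ and a small $\epsilon>0$, put $g=(\ft+\epsilon s)/|\ft+\epsilon s|$. The coincidences of $(\ft,g)$, and those of $(f,pg)$, are just the zeros of $s$. Since $\ft^*TS^n$ is trivial over the complement of a point, $s$ can be chosen with only one zero. This gives the first claim. Taking $s$ without zeros gives (1)$\Rightarrow$(2).

A map sufficiently close to $\ft$ is homotopic to $\ft$ and has no coincidences with $\tau\ft$. Hence (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial.

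Assume (4). Lifting to $S^n$, we obtain maps $g_1\sim\ft$ and $g_2$ such that $g_2(x)\notin\{g_1(x),\tau g_1(x)\}$ for all $x$. Let $\sigma_y:S^n\setminus\{y\}\to y^\perp=T_yS^n$ be the stereographic projection from $y$. Then
$$
x\longmapsto \sigma_{g_1(x)}(g_2(x))-\sigma_{g_1(x)}(\tau g_1(x))
$$
is a nowhere zero vector field along $g_1$. So (1) holds.
\end{proof}

We recall the definition of $N^{\#}$ (\textit{cf.} [Ko2], Sections 1 and 2). If $(f_1,f_2)$ is smooth and transverse to the diagonal, then $C=C(f_1,f_2)$ is a submanifold of $M$ whose normal bundle is identified with $f_1^*TN|C$. Constant paths lift $C$ to the space $\mathcal{E}(f_1,f_2)$ of pairs $(x,\theta)$, where $\theta$ is a path from $f_1(x)$ to $f_2(x)$. The number $N^{\#}(f_1,f_2)$ counts the pathcomponents of $\mathcal{E}(f_1,f_2)$ for which the corresponding part of $C$, with these two data, is not nullbordant in $M\times I$. It depends only on the homotopy classes of $f_1$ and $f_2$.

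\begin{lem}\label{nielsen}
We have $N^{\#}(f,f)\leqslant1$. Moreover the following are equivalent:
\begin{itemize}
\item[(1)] $2\alpha=0$;
\item[(2)] $E\partial\alpha=0$;
\item[(3)] $(\ft,\ft)$ is loose;
\item[(4)] $N^{\#}(f,f)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\alpha=E\beta$. Since $\alpha$ is a suspension, composing it with a selfmap of $S^n$ of degree $d$ gives $d\alpha$. The Euler number of $S^n$ is $2$, so $\partial\iota_n=\pm2\iota_{n-1}$. Therefore $E\partial\alpha=E((\partial\iota_n)\circ\beta)=\pm2\alpha$, and (1)$\Leftrightarrow$(2).

If $g_1,g_2:S^m\to S^n$ have no coincidences, then $g_2$ is homotopic to the antipodal map $-g_1$ of $g_1$. So (3) says that $\ft\sim-\ft$, \textit{i.e.} $\alpha=-\alpha$. Thus (1)$\Leftrightarrow$(3).

To compute $N^{\#}$, assume that $\ft$ is smooth and that the poles $\pm e\in S^n$ are regular values. Let $\varphi:S^n\to S^n$ be, in stereographic coordinates, the dilation by a factor $\lambda>1$ close to $1$, with fixed points $\pm e$. Put $g=\varphi\ft$. The pairs $(\ft,g)$ and $(f,pg)$ are transverse to the diagonal and have the same coincidence manifold
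$$
C=\ft^{-1}(e)\sqcup\ft^{-1}(-e).
$$
On each of the two parts the normal bundle is identified with $\ft^*TS^n$ by a nonzero scalar multiple of $d\ft$. The lifting $C\to\mathcal{E}(f,pg)$ factors through $\mathcal{E}(\ft,g)$, which is pathconnected because $S^n$ is simply connected. Hence $N^{\#}(f,f)\leqslant 1$, and (4) says that all of $C$ is nullbordant.

If (3) holds, then $N^{\#}(\ft,g)=0$ by homotopy invariance. Projecting paths to $N$ turns a nullbordism for $(\ft,g)$ into one for $(f,pg)$. So (4) holds.

Conversely, let $B\subset S^m\times I$ be a nullbordism for $(f,pg)$. Its normal bundle is pulled back from $TS^n$ via $\ft$, so the trivialization $TS^n\oplus\mathbb{R}=S^n\times\mathbb{R}^{n+1}$ frames $B$ stably. As $n$ is even, nonzero scalars preserve orientation. By the Pontryagin--Thom construction, each of the two parts of $C=\partial B$ therefore represents $E^\infty\alpha$, up to a common sign. Thus $2E^\infty\alpha=0$, and (1) follows.
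\end{proof}

\section{Moore spaces and suspensions}

In this section $n\geqslant4$. From now on cohomology has coefficients in $\Z_2$.

As an $S^{n-1}$-bundle over $S^n$ with Euler number $2$, the Stiefel manifold has a cell decomposition
$$
V_{n+1,2}=P\cup e^{2n-1},\qquad P=S^{n-1}\cup_2e^n,
$$
and the projection restricts to the map $\rho:P\to S^n$ which collapses $S^{n-1}$. By cellular approximation,
\begin{equation}\label{lift}
\partial\alpha=0\iff\alpha\in\rho_*\pi_{2n-2}(P).
\end{equation}
Call $y\in\pi^s_{2n-2}(P)$ a \emph{stable lifting} of $\alpha$ if $\rho_*y=E^\infty\alpha$. The cofibre sequence $P\to S^n\xrightarrow{2}S^n$ shows that a stable lifting exists if and only if $2\alpha=0$.

The stable mapping cone $Y=P\cup_ye^{2n-1}$ has one cell in each of the dimensions $n-1$, $n$ and $2n-1$. Let $h(y)\in\Z_2$ be the value of
$$
\Sq^n:H^{n-1}(Y)\longrightarrow H^{2n-1}(Y).
$$
Like the usual mod $2$ Hopf invariant, $h$ is additive in $y$.

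\begin{lem}\label{desusp}
A class $y\in\pi^s_{2n-2}(P)$ comes from $\pi_{2n-2}(P)$ if and only if $h(y)=0$.
\end{lem}

\begin{proof}
If $y$ comes from $\pi_{2n-2}(P)$, then $Y$ is a space, and $\Sq^n$ vanishes on classes of degree $n-1$.

For the converse we use the EHP-sequence (\textit{cf.} [W], ch.~XII, \S2). For $(n-2)$-connected complexes $X$ it gives a natural exact sequence
$$
\pi_{2n-2}(X)\xrightarrow{\ E\ }\pi_{2n-1}(\Sigma X)\xrightarrow{\ H\ }\pi_{n-1}(X)\otimes\pi_{n-1}(X).
$$
By Freudenthal's theorem $y$ is represented by some $y_1\in\pi_{2n-1}(\Sigma P)$. We assume that $H(y_1)\neq0$ and show that $h(y)=1$.

Let $u:P\to K=K(\Z_2,n-1)$ be an isomorphism on $\pi_{n-1}$. By naturality $z=(\Sigma u)\circ y_1$ has $H(z)\neq0$. Since $\pi_{2n-2}(K)=0$, it follows that $\pi_{2n-1}(\Sigma K)=\{0,z\}$. Also $\pi_i(\Sigma K)=0$ for $n<i<2n-1$, again by Freudenthal's theorem. So the only nonzero homotopy group of $Z=\Sigma K\cup_ze^{2n}$ below dimension $2n$ is $\pi_n(Z)=\Z_2$. We can thus build $K(\Z_2,n)$ from $Z$ by attaching cells of dimension $>2n$, and the generator $v\in H^n(Z)$ satisfies $v^2\neq0$.

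As $v^2$ vanishes on the suspension $\Sigma K$, it is the class of the attached cell $e^{2n}$. Pulling back to $\Sigma P\cup_{y_1}e^{2n}$, we see that $\Sq^n$ takes the bottom class to the top class. Hence $h(y)=1$.
\end{proof}

Since $E^\infty$ is injective on $\pi_{2n-2}(S^n)$, \eqref{lift} and Lemma \ref{desusp} yield the following criterion.

\begin{prop}\label{crit}
For $n\geqslant4$, we have $\partial\alpha=0$ if and only if $\alpha$ has a stable lifting $y$ with $h(y)=0$. \qed
\end{prop}

\section{Kervaire invariants}

Let $\Ext^{s,t}$ be the $E_2$-term of the mod $2$ Adams spectral sequence of the sphere. The Steenrod algebra is generated by the squares $\Sq^{2^i}$, and these correspond to a basis $h_i\in\Ext^{1,2^i}$ of $\Ext^{1,*}$. We use two classical theorems.

\medskip
\noindent\textbf{Adams} ([A]; \textit{cf.} also [Wa] and [R], \S3.4). \textit{For $j\geqslant3$ we have $\Ext^{2,2^{j+1}}=\{0,h_j^2\}$ and $d_2h_{j+1}=h_0h_j^2\neq0$.}

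\medskip
\noindent\textbf{Browder} ([B]). \textit{$KI$ vanishes on $\pi^s_{n-2}$ unless $n$ is a power of $2$. If $n=2^{j+1}\geqslant 4$, a class has Kervaire invariant one if and only if it is detected by $h_j^2$.}

\begin{prop}\label{hKI}
If $n\neq2,4,8$, then $h(y)=KI(\alpha)$ for every stable lifting $y$ of $\alpha$.
\end{prop}

\begin{proof}
Every Steenrod operation of degree $n-1$ is decomposable, as $n-1$ is odd and greater than $1$. Since $H^i(Y)=0$ for $n<i<2n-1$, such operations vanish on $H^n(Y)$. It follows that all decomposable operations of degree $n$ vanish on $H^{n-1}(Y)$. If $n$ is not a power of $2$, then $\Sq^n$ is decomposable, and $h(y)=0=KI(\alpha)$ by Browder's theorem.

Now let $n=2^{j+1}$ with $j\geqslant3$, and write $\alpha$ also for $E^\infty\alpha$. Up to suspension, the Spanier--Whitehead dual of $Y$ is
$$
D=X\cup_\gamma e^n,\qquad X=S^0\cup_\alpha e^{n-1},
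$$
where $\gamma\in\pi^s_{n-1}(X)$ has degree $\pm2$ on the top cell of $X$. Duality replaces $\Sq^n$ by its conjugate, which differs from it by decomposables. So $\Sq^n:H^0(D)\to H^n(D)$ has the value $h(y)$, while $\Sq^1:H^{n-1}(D)\to H^n(D)$ is nonzero.

Consider the Adams spectral sequence of $X$, a module over that of the sphere. Since $\Ext^{1,n-1}=0$, the class $\alpha$ has filtration at least $2$. Hence $H^*(X)$ splits over the Steenrod algebra, and $E_2(X)$ is the free $\Ext$-module on the classes $x_0$ and $x_{n-1}$ of the two cells. By Browder's theorem $\alpha$ is represented in $\Ext^{2,n}$ by $KI(\alpha)h_j^2$. Therefore
\begin{equation}\label{d2}
d_2x_0=0,\qquad d_2x_{n-1}=KI(\alpha)\,h_j^2x_0.
\end{equation}
Indeed, let $X=X_0\supset X_1\supset X_2\supset\cdots$ be the canonical Adams tower. The attaching map $\alpha$ factors through $X_2$, so the top cell gives an element of $\pi_{n-1}(X,X_2)$ which lifts $x_{n-1}$ and has boundary $\alpha$. By definition this boundary represents $d_2x_{n-1}$.

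The map $\gamma$ is zero in mod $2$ cohomology. Its class in $E_2^{1,n}(X)$ is that of the extension $H^*(D)$ of $H^*(X)$, namely
$$
h(y)\,h_{j+1}x_0+h_0x_{n-1}.
$$
This class comes from a map, so $d_2$ vanishes on it. The Leibniz rule, Adams' differential and \eqref{d2} give
$$
0=\bigl(h(y)+KI(\alpha)\bigr)\,h_0h_j^2x_0 .
$$
As $h_0h_j^2\neq0$, we conclude that $h(y)=KI(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{loose} and \ref{nielsen}, all the numbers in question are $0$ or $1$, and
\begin{align*}
MC(f,f)=MCC(f,f)&,\ \text{which is $0$ if and only if }\partial\alpha=0;\\
MC(\ft,\ft)=MCC(\ft,\ft)=N^{\#}(f,f)&,\ \text{which is $0$ if and only if }2\alpha=0.
\end{align*}
This proves (a). The same lemmas show that $\partial\alpha=0$ implies $2\alpha=0$, and that each of the conditions (i)--(vii) is a restatement of
\begin{equation}\label{bad}
2\alpha=0\quad\text{and}\quad\partial\alpha\neq0.
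\end{equation}
In particular, $WeC(2n-2,n)$ fails exactly when some $\alpha$ satisfies \eqref{bad}.

So assume that $2\alpha=0$. If $n=2$, then $\alpha=0$, since $\pi_2(S^2)=\Z$. If $n\geqslant4$, choose a stable lifting $y$. For $n=4,8$, the stable Hopf map $S^{2n-2}\to S^{n-1}\subset P$ has $h=1$ and lies in $\ker\rho_*$. Adding it to $y$ if necessary, we get $h(y)=0$, and $\partial\alpha=0$ by Proposition \ref{crit}. Thus \eqref{bad} never holds for $n=2,4,8$. For all other $n$, Propositions \ref{crit} and \ref{hKI} show that $\partial\alpha=0$ if and only if $KI(\alpha)=0$. This proves (b) and (d).

It also shows that $WeC(2n-2,n)$ fails if and only if $n\neq2,4,8$ and $\pi^s_{n-2}$ contains an element of order $2$ and Kervaire invariant one. Such elements exist for $n=16$ (the square of the Hopf class $\sigma$), for $n=32$ by [MT], and for $n=64$ by [X], Corollary 1.3. On the other hand, $KI$ vanishes when $n$ is not a power of $2$, by [B], and when $n>128$, by [HHR]. This proves (c).
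\end{proof}

\begin{thebibliography}{LWX}

\bibitem[A]{A} J. F. Adams, \textit{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960), 20--104.

\bibitem[Am]{Am} S. Amelotte, \textit{A homotopy decomposition of the fibre of the squaring map on $\Omega^3S^{17}$}, arXiv:1707.04185.

\bibitem[BJM]{BJM} M. G. Barratt, J. D. S. Jones and M. E. Mahowald, \textit{The Kervaire invariant problem}, Contemp. Math. 19 (1983), 9--22.

\bibitem[BS]{BS} J. M. Boardman and B. Steer, \textit{On Hopf invariants}, Comment. Math. Helv. 42 (1967), 180--221.

\bibitem[B]{B} W. Browder, \textit{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. 90 (1969), 157--186.

\bibitem[Co]{Co} F. R. Cohen, \textit{A course in some aspects of classical homotopy theory}, Lecture Notes in Math. 1286, Springer, 1987, 1--92.

\bibitem[C]{C} M. C. Crabb, \textit{The homotopy coincidence index}, J. Fixed Point Theory Appl. 7 (2010), 1--32.

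\bibitem[DG]{DG} A. Dold and D. Gon\c{c}alves, \textit{Self-coincidence of fibre maps}, Osaka J. Math. 42 (2005), 291--307.

\bibitem[GR]{GR} D. Gon\c{c}alves and D. Randall, \textit{Self-coincidence of mappings between spheres and the Strong Kervaire Invariant One Problem}, C. R. Acad. Sci. Paris, Ser. I 342 (2006), 511--513.

\bibitem[HHR]{HHR} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \textit{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016), 1--262.

\bibitem[Ko1]{Ko1} U. Koschorke, \textit{Selfcoincidences in higher codimensions}, J. Reine Angew. Math. 576 (2004), 1--10.

\bibitem[Ko2]{Ko2} U. Koschorke, \textit{Nonstabilized Nielsen coincidence invariants and Hopf--Ganea homomorphisms}, Geom. Topol. 10 (2006), 619--666.

\bibitem[Ko3]{Ko3} U. Koschorke, \textit{Minimum numbers and Wecken theorems in topological coincidence theory. I}, arXiv:1305.1664.

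\bibitem[KR]{KR} U. Koschorke and D. Randall, \textit{Kervaire invariants and selfcoincidences}, Geom. Topol. 17 (2013); arXiv:1305.1672.

\bibitem[LWX]{LWX} W. Lin, G. Wang and Z. Xu, \textit{On the last Kervaire invariant problem}, arXiv:2412.10879.

\bibitem[MT]{MT} M. Mahowald and M. Tangora, \textit{Some differentials in the Adams spectral sequence}, Topology 6 (1967), 349--369.

\bibitem[Mi]{Mi} H. Miller, \textit{Kervaire invariant and Hopf invariant for the Moore space}, unpublished note, 2009.

\bibitem[R]{R} D. C. Ravenel, \textit{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[Wa]{Wa} J. S. P. Wang, \textit{On the cohomology of the mod-2 Steenrod algebra and the non-existence of elements of Hopf invariant one}, Illinois J. Math. 11 (1967), 480--490.

\bibitem[W]{W} G. W. Whitehead, \textit{Elements of homotopy theory}, Springer, 1978.

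\bibitem[X]{X} Z. Xu, \textit{The strong Kervaire invariant problem in dimension 62}, Geom. Topol. 20 (2016); arXiv:1410.6199.

\end{thebibliography}

\end{document}
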